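\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rs}{\rho^{*}}
\newcommand{\pos}{\operatorname{pos}}
\title{Random Utility with Endogenous Menus:\\
A Short Proof of Sharp Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the menu a person faces may depend on her preferences, choice data identify the distribution of preferences only partially. Wang (2026) describes the sharp identified set by a system of linear inequalities, whose sufficiency is taken from Gale's feasibility theorem. This paper gives a short, direct and self-contained proof. List the observed menu--choice pairs in order of priority, and let neighbors on the list trade places at a rate equal to the slack in the corresponding inequality. Any stationary distribution of this Markov chain is a lottery over menu assignment rules that reproduces the data. The verification is a single identity, and no flow theorem, separation theorem, optimization or induction is involved. Wang's closed-form bounds follow without supermodularity or Shapley's theorem.

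Keywords: random utility model, endogenous menu assignment, priority rule, stationary distribution.
\end{abstract}

\section{Introduction}\label{sec:intro}

Sellers and platforms often decide what to offer on the basis of what a decision maker (DM) is likely to want. Wang (2026) asks what menu and choice frequencies reveal about a random utility model (RUM) in that case. The main theorem of that paper, its Theorem~2, says that a preference distribution is consistent with the data exactly when no collection of menu--choice pairs, or \emph{cells}, has more observed mass than the preference types able to produce it.

Necessity is a matter of counting. The content of the theorem is sufficiency: from the inequalities alone, one must find a menu assignment that matches every cell at once. Wang obtains it by citing Gale (1957). I construct it directly. A small example shows the building blocks.

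\begin{example}\label{ex:shop}
A shop offers $\{a\}$ to half of its customers and $\{a,b\}$ to the other half, two thirds of whom choose $a$. The cells $(\{a\},a)$, $(\{a,b\},a)$ and $(\{a,b\},b)$ thus have masses $1/2$, $1/3$ and $1/6$. Could exactly half of the population prefer $a$ to $b$?

One way to assign menus is to list the three cells in some order and send each customer to the first cell that agrees with her preference. With an evenly split population, each of the six lists generates cell masses that are multiples of $1/2$, so none of them fits the data. A suitable lottery over the lists does.
\end{example}

To find such a lottery in general, let the list rearrange itself. Under a given list, the first $j$ cells jointly receive more than their observed mass by an amount $s_j$, which is precisely the slack in one of Wang's inequalities. Let the cells in positions $j$ and $j+1$ trade places at rate $s_j$. The cell in position $j$ then moves down at rate $s_j$ and up at rate $s_{j-1}$. Its downward drift is $s_j-s_{j-1}$, which is its own excess mass. In a stationary state no cell drifts, so on average every cell receives exactly its observed mass.

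That is the entire argument. Section~\ref{sec:sharp} writes it out, together with a proof that a stationary distribution exists. Sections~\ref{sec:any} and~\ref{sec:closed} recover the rest of Wang's single-market results, and Appendix~\ref{app:example} computes the lottery for Example~\ref{ex:shop}. Theorems~1--3 below are numbered as in Wang (2026). The results are not new; the contribution is the proof of Theorem~\ref{thm:sharp}.

\section{Literature Review}

The feasibility statement behind Theorem~\ref{thm:sharp} is a weighted form of the marriage theorem of Hall (1935) and a finite case of results of Strassen (1965) and Artstein (1983). It also describes the core of a belief function (Dempster, 1967; Chateauneuf and Jaffray, 1989). Azrieli and Rehbeck (2022) use it in stochastic choice, for data that consist of the marginal distributions of menus and of choices.

One group of proofs is combinatorial. Gale (1957) relies on the max-flow min-cut theorem of Ford and Fulkerson (1956), whose usual proof takes a maximum flow and extracts a cut from the absence of augmenting paths. One can instead start from Hall's theorem, replicate vertices to handle rational masses, and pass to a limit. Koperberg (2024) presents that route and also gives a proof from first principles, by a critical-set induction in the manner of Halmos and Vaughan (1950) followed by a second induction on forests.

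A second group is variational. Gonczarowski and Tennenholtz (2016) derive the fractional marriage theorem from an equilibrium of a resource selection game. They construct the equilibrium explicitly, and it can also be obtained by minimizing a convex potential (Beckmann, McGuire, and Winsten, 1956). One then shows that an equilibrium that misses the target masses exhibits a violated inequality.

The closest work is in cooperative game theory. The cell masses generated by a priority list form a marginal vector in the sense of Shapley (1971), or a greedy vector in the sense of Edmonds (1970); see also Dempster (1967). That the data are a mixture of these vectors is an instance of the theorem of Weber (1988) that the core lies in the convex hull of the marginal vectors. Weber argues by induction. Derks (1992) gives a short proof by contradiction: separate a point from the convex hull, sort the coordinates of the separating vector, and sum by parts. My argument can be read as a direct counterpart of his, in which the mixing weights are exhibited.

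If the separation theorem is granted for free, Derks's argument is about as short as mine. That theorem, however, needs a nearest-point or elimination argument of its own, just as the potential method needs a minimizer and its first-order conditions. The proof below dispenses with this layer and with the subsequent search for a violated inequality. It has no cases, and all that lies beneath it is the triangle inequality and the fact that a singular square matrix has a nonzero left null vector.

Two further ingredients are borrowed. Balance equations for Markov chains are used to cancel linear terms in the existence proofs for correlated equilibrium of Hart and Schmeidler (1989) and Nau and McCardle (1990). Lists that reorder themselves by adjacent swaps are familiar from self-organizing search (Rivest, 1976). What I have not seen elsewhere is the use of the slacks as swap rates, and the resulting identity \eqref{eq:drift}.

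\section{Framework}\label{sec:frame}

The model and notation follow Wang (2026). There is a finite set $X$ of at least two alternatives, and $\cL$ is the set of strict linear orders, or \emph{types}, on $X$. From a nonempty menu $A\subseteq X$, type $\succ$ chooses its best element $\max(A,\succ)$. For each $A$, the \emph{top cones}
\[
\cT(a,A)=\{\succ\in\cL:\max(A,\succ)=a\},\qquad a\in A,
\]
are nonempty and partition $\cL$. I write $\Delta(S)$ for the probability distributions on a finite set $S$.

The data consist of a nonempty collection $\cD$ of menus, strictly positive menu frequencies $\mu\in\Delta(\cD)$, and choice probabilities $\rho(\cdot\mid A)\in\Delta(A)$ for $A\in\cD$. The cells and their masses are
\[
\cG=\{(A,a):A\in\cD,\ a\in A\},\qquad d(A,a)=\mu(A)\rho(a\mid A),
\]
so that $d\in\Delta(\cG)$. For a cell $g=(A,a)$, put $\cT(g)=\cT(a,A)$. For $\cE\subseteq\cG$, put $\cT(\cE)=\bigcup_{g\in\cE}\cT(g)$ and $d(\cE)=\sum_{g\in\cE}d(g)$.

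\begin{definition}[Rationalization]
A distribution $\pi\in\Delta(\cL\times\cD)$ \emph{rationalizes} $(\mu,\rho)$ if its marginal on $\cD$ is $\mu$ and $\pi(\cT(a,A)\mid A)=\rho(a\mid A)$ for every cell $(A,a)$. The \emph{identified set} $\Theta(\mu,\rho)$ consists of the marginals on $\cL$ of all such $\pi$.
\end{definition}

The two requirements on $\pi$ are together equivalent to
\begin{equation}\label{eq:rat}
\sum_{\succ\in\cT(a,A)}\pi(\succ,A)=d(A,a)\qquad\text{for every }(A,a)\in\cG,
\end{equation}
because summing \eqref{eq:rat} over $a\in A$ returns the menu marginal. These equations are linear, so $\Theta(\mu,\rho)$ is convex.

If $\pi$ has preference marginal $\nu$, the \emph{counterfactual choice probability} is $\rs(a\mid A)=\nu(\cT(a,A))$, whether or not $A$ is observed. For $A\in\cD$, the \emph{steering probability} $\pi(A\mid\cT(a,A))$ is the probability of facing $A$ conditional on having a type in $\cT(a,A)$.

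\section{Identification}\label{sec:id}

\subsection{Existence of a Rationalization}\label{sec:any}

I begin with an observation of Wang's that will also supply the extreme cases in Section~\ref{sec:closed}. A \emph{selection} is a map $t:\cG\to\cL$ with $t(g)\in\cT(g)$ for every $g$. It induces the distribution $\nu_t(\cR)=d(\{g:t(g)\in\cR\})$, $\cR\subseteq\cL$.

\begin{theorem}[Universal rationalizability]\label{thm:any}
For every selection $t$, we have $\nu_t\in\Theta(\mu,\rho)$. In particular, $\Theta(\mu,\rho)$ is nonempty.
\end{theorem}

\begin{proof}
For each cell $g=(A,a)$, put mass $d(g)$ on the pair $(t(g),A)$. The resulting distribution satisfies \eqref{eq:rat} and has preference marginal $\nu_t$. Selections exist because the cones are nonempty.
\end{proof}

\subsection{The Sharp Identified Set}\label{sec:sharp}

\begin{theorem}[Sharp identified set]\label{thm:sharp}
For $\nu\in\Delta(\cL)$, the following statements are equivalent:
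\begin{enumerate}
\item[(i)] $\nu\in\Theta(\mu,\rho)$;
\item[(ii)] some array $f:\cL\times\cG\to\mathbb{R}_+$, with $f(\succ,g)=0$ whenever $\succ\notin\cT(g)$, has row sums $\nu$ and column sums $d$:
\[
\sum_{g\in\cG}f(\succ,g)=\nu(\succ)\ \text{ for all }\succ\in\cL,
\qquad
\sum_{\succ\in\cL}f(\succ,g)=d(g)\ \text{ for all }g\in\cG;
\]
\item[(iii)] for every $\cE\subseteq\cG$,
\begin{equation}\label{eq:hall}
d(\cE)\le\nu\big(\cT(\cE)\big).
\end{equation}
\end{enumerate}
\end{theorem}

The only tool is the textbook fact that every finite Markov chain, irreducible or not, has a stationary distribution. I include its standard proof.

\begin{lemma}[Stationary distribution]\label{lem:stat}
If $P$ is a nonnegative square matrix whose rows sum to one, then $\lambda P=\lambda$ for some probability vector $\lambda$.
\end{lemma}

\begin{proof}
The rows of $P-I$ sum to zero, so $P-I$ is singular and $vP=v$ for some row vector $v\ne0$. Taking absolute values coordinatewise gives $|v|\le|v|P$. The two sides have the same coordinate sum, so they are equal. Normalize $|v|$.
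\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{(i) $\Leftrightarrow$ (ii).} Each type lies in exactly one cone of each menu. Hence the formula $\pi(\succ,A)=f\big(\succ,(A,\max(A,\succ))\big)$ matches nonnegative arrays $\pi$ one to one with nonnegative arrays $f$ obeying the support restriction. The row sums of $f$ are the preference marginal of $\pi$, and its column sums are the left sides of \eqref{eq:rat}.

\emph{(ii) $\Rightarrow$ (iii).} The columns in $\cE$ have total mass $d(\cE)$, all of which lies in the rows $\cT(\cE)$.

\emph{(iii) $\Rightarrow$ (ii).} Let $K=|\cG|$. A \emph{list} is an ordering $\sigma=(g_1,\dots,g_K)$ of all the cells. Let $f_\sigma$ be the array that places the whole mass $\nu(\succ)$ of each type in the first cell on the list whose cone contains $\succ$. Such a cell exists because the cones cover $\cL$. The array $f_\sigma$ obeys the support restriction and has row sums $\nu$. Denote its column sums by $d_\sigma$, and define the slacks
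\[
s_j(\sigma)=\nu\big(\cT(\{g_1,\dots,g_j\})\big)-d(\{g_1,\dots,g_j\}),\qquad j=0,\dots,K.
\]
They lie in $[0,1]$ by \eqref{eq:hall}, and $s_0(\sigma)=s_K(\sigma)=0$. Cell $g_j$ receives the types that lie in its cone and in no earlier one, so
\[
d_\sigma(g_j)-d(g_j)=s_j(\sigma)-s_{j-1}(\sigma).
\]

Define a transition matrix $P$ on lists as follows. For each $j=1,\dots,K-1$, move from $\sigma$ with probability $s_j(\sigma)/K$ to the list in which $g_j$ and $g_{j+1}$ are swapped. With the remaining probability, stay at $\sigma$. Fix a cell $g$, and let $\pos_g(\sigma)$ be its position in $\sigma$. If this position is $j$, it increases by one with probability $s_j(\sigma)/K$, decreases by one with probability $s_{j-1}(\sigma)/K$, and is otherwise unchanged. Therefore
\begin{equation}\label{eq:drift}
\sum_{\tau}P(\sigma,\tau)\pos_g(\tau)-\pos_g(\sigma)=\frac{d_\sigma(g)-d(g)}{K}.
\end{equation}
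Take $\lambda$ from Lemma~\ref{lem:stat}, multiply \eqref{eq:drift} by $\lambda(\sigma)$, and sum over $\sigma$. The left side vanishes because $\lambda P=\lambda$. Thus $\sum_\sigma\lambda(\sigma)d_\sigma(g)=d(g)$ for every $g$, and $f=\sum_\sigma\lambda(\sigma)f_\sigma$ satisfies (ii).
\end{proof}

The inequalities \eqref{eq:hall} enter the construction once, to make the swap probabilities nonnegative. The assignment rule it delivers is easy to describe: draw a list from $\lambda$, independently of the DM's type, and show her the menu of the first cell that agrees with her preference.

The equivalence of (ii) and (iii) uses nothing about the cones except that they cover $\cL$. For an arbitrary family of sets, covering follows from \eqref{eq:hall} with $\cE=\cG$ once types of mass zero are discarded. The same lines therefore prove the general bipartite feasibility theorem that Wang cites.

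\subsection{Closed-Form Bounds}\label{sec:closed}

Wang derives explicit bounds by showing that the set function
\[
r(\cR)=d\big(\{g\in\cG:\cT(g)\subseteq\cR\}\big),\qquad\cR\subseteq\cL,
\]
is supermodular and applying Shapley (1971). Neither step is needed. As with the lower and upper probabilities of Dempster (1967), each bound is attained by a selection. Let $\operatorname{core}(r)$ be the set of $\nu\in\Delta(\cL)$ such that $\nu(\cR)\ge r(\cR)$ for all $\cR\subseteq\cL$.

\begin{theorem}[Closed-form bounds]\label{thm:closed}
Let $a\in A\subseteq X$. Then:
\begin{enumerate}
\item[(i)] $\Theta(\mu,\rho)=\operatorname{core}(r)$;
\item[(ii)] the values of $\rs(a\mid A)$ over all rationalizations form the interval $[\ell,u]$, where $\ell=r(\cT(a,A))$ and $u=1-r(\cL\setminus\cT(a,A))$;
\item[(iii)] if $A\in\cD$ and $d(A,a)>0$, the values of $\pi(A\mid\cT(a,A))$ over all rationalizations form the interval $[d(A,a)/u,\ d(A,a)/\ell]$.
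\end{enumerate}
When $|A|\ge2$, the endpoints are
\begin{equation}\label{eq:ends}
\ell=\sum_{B\in\cD:\,B\supseteq A}d(B,a),
\qquad
u=1-\sum_{B\in\cD:\,a\in B}\ \sum_{b\in(A\cap B)\setminus\{a\}}d(B,b).
\end{equation}
\end{theorem}

\begin{proof}
\emph{For (i).} If $\nu\in\Theta(\mu,\rho)$, then \eqref{eq:hall} with $\cE=\{g:\cT(g)\subseteq\cR\}$ gives $r(\cR)\le\nu(\cR)$. If $\nu\in\operatorname{core}(r)$, then $d(\cE)\le r(\cT(\cE))\le\nu(\cT(\cE))$ for every $\cE$, and Theorem~\ref{thm:sharp} applies.

\emph{For (ii).} Given $\cR\subseteq\cL$, choose $t(g)\in\cT(g)$ outside $\cR$ whenever this is possible. Then $\nu_t(\cR)=r(\cR)$. By Theorem~\ref{thm:any} and (i), $r(\cR)$ is therefore the minimum of $\nu(\cR)$ over $\Theta(\mu,\rho)$. Taking $\cR$ to be $\cT(a,A)$ and then its complement shows that $\ell$ and $u$ are the minimum and maximum of $\rs(a\mid A)$. Convexity gives the values in between.

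\emph{For (iii).} By \eqref{eq:rat}, the steering probability is $d(A,a)/\rs(a\mid A)$. Since $\ell\ge d(A,a)>0$, the claim follows from (ii).

Finally, \eqref{eq:ends} rests on two facts about cones, which I check as Wang does. First, $\cT(b,B)\subseteq\cT(a,A)$ exactly when $b=a$ and $B\supseteq A$. This condition is clearly sufficient. If $b\ne a$, an order with $b$ on top and $a$ at the bottom violates the inclusion, as $|A|\ge2$. If $b=a$ and $x\in A\setminus B$, an order beginning with $x,a$ violates it.

Second, the two cones are disjoint exactly when $a\in B\setminus\{b\}$ and $b\in A\setminus\{a\}$. In that case one cone requires $b\succ a$ and the other $a\succ b$. If instead $a\notin B\setminus\{b\}$, an order with $a$ on top, followed by $b$ when $b\ne a$, belongs to both. The case $b\notin A\setminus\{a\}$ is symmetric. Summing $d(B,b)$ over these two families of cells gives \eqref{eq:ends}.
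\end{proof}

Parts (ii) and (iii) use only the counting direction of Theorem~\ref{thm:sharp}. They also contain Corollaries~1 and~2 of Wang (2026), since by Theorem~\ref{thm:sharp} minimizing or maximizing $\nu(\cT(a,A))$ over $\Theta(\mu,\rho)$ is a finite linear program.

\section{Concluding Remarks}

The slacks in the inequalities that describe the identified set are, up to scale, the transition probabilities of a Markov chain whose stationary distribution rationalizes the data. With this observation, the single-market theory of Wang (2026) needs no outside result beyond elementary linear algebra. Wang's point identification theorem for several markets is independent of that theory and already has a direct proof by a rank argument.

The gain is in the proof rather than in computation. The chain has $|\cG|!$ states, so a network flow algorithm remains the practical way to find an assignment rule in a large dataset.

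\appendix
\section{The Construction in the Motivating Example}\label{app:example}

Number the cells of Example~\ref{ex:shop} as $1=(\{a\},a)$, $2=(\{a,b\},a)$ and $3=(\{a,b\},b)$, so that $d=(\frac12,\frac13,\frac16)$. The distribution $\nu$ puts mass $\frac12$ on each of the types $a\succ b$ and $b\succ a$. The cone of cell 1 contains both types, that of cell 2 only the first, and that of cell 3 only the second. Table~\ref{tab:chain} displays the chain, in which each swap probability is one third of the slack.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\toprule
& & \multicolumn{2}{c}{Swap positions 1, 2} & \multicolumn{2}{c}{Swap positions 2, 3} & \\
\cmidrule(lr){3-4}\cmidrule(lr){5-6}
List $\sigma$ & $d_\sigma$ & $6s_1$ & Result & $6s_2$ & Result & $27\lambda(\sigma)$\\
\midrule
123 & $(1,0,0)$             & 3 & 213 & 1 & 132 & 4\\[2pt]
213 & $(\frac12,\frac12,0)$ & 1 & 123 & 1 & 231 & 12\\[2pt]
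231 & $(0,\frac12,\frac12)$ & 1 & 321 & 3 & 213 & 4\\[2pt]
321 & $(0,\frac12,\frac12)$ & 2 & 231 & 3 & 312 & 2\\[2pt]
312 & $(\frac12,0,\frac12)$ & 2 & 132 & 2 & 321 & 3\\[2pt]
132 & $(1,0,0)$             & 3 & 312 & 2 & 123 & 2\\
\bottomrule
\end{tabular}
\caption{The six lists, their cell masses and slacks, and the stationary distribution.}
\label{tab:chain}
\end{table}

The last column is stationary because, in this example, each swap carries the same probability flow as its reverse. Between 123 and 213, for instance, $4\cdot3=12\cdot1$. Averaging the second column gives
\[
\tfrac{6}{27}(1,0,0)+\tfrac{12}{27}\big(\tfrac12,\tfrac12,0\big)
+\tfrac{6}{27}\big(0,\tfrac12,\tfrac12\big)+\tfrac{3}{27}\big(\tfrac12,0,\tfrac12\big)
=\big(\tfrac12,\tfrac13,\tfrac16\big)=d.
\]
The lottery offers $\{a,b\}$ with probability $2/3$ to customers who prefer $a$, and with probability $1/3$ to those who prefer $b$.

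\end{document}
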